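\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qi}{{\Q(i)}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
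\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}}

\begin{document}

\title[Real Harish-Chandra modules and $\Q$-forms]
{Irreducible real Harish-Chandra modules with rational parameters have $\Q$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
D.~Witte proved that every real semisimple Lie algebra has a $\Q$-form
for which all finite-dimensional real representations can be realized
over~$\Q$. We extend this to infinite-dimensional representations: there
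is a $\Q$-form for which every irreducible real Harish-Chandra module
whose infinitesimal character has coordinates in~$\Qi$ can be realized
over~$\Q$. Nonlinear groups are allowed. For an absolutely irreducible
module with arbitrary infinitesimal character, we give a necessary and
sufficient condition, and we show that Galois invariance alone is not
enough.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\fg$ is a real semisimple Lie algebra, and $\fg=\fk+\fp$ is
the decomposition defined by a Cartan involution~$\theta$. We let $G$ be
any connected Lie group with finite center and Lie algebra~$\fg$ (it need
not be linear), and $K$ be the maximal compact subgroup with Lie
algebra~$\fk$. A \emph{Harish-Chandra module} is a real or complex
admissible $(\fg,K)$-module of finite length. Once a $\Q$-form $\fg_\Q$
is chosen, an \emph{$L$-form} of a module, for a subfield $L$ of the
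scalars, is a $\fg_\Q$-invariant subspace that is the $L$-span of a
basis. Our starting point is the following result.

\begin{thm}[{Witte \cite[Thm.~1.2]{Witte}}] \label{WitteThm}
There is a $\Q$-form of~$\fg$ for which every finite-dimensional real
representation has a $\Q$-form.
\end{thm}

In this paper, we remove the assumption of finite dimension. Some
restriction must take its place: a noncompact~$G$ has uncountably many
irreducible Harish-Chandra modules, and only countably many have forms
over a given~$\fg_\Q$. For a subfield $F$ of~$\C$, call an infinitesimal
character \emph{$F$-rational} if its Harish-Chandra parameter takes
values in~$F$ on all coroots. For an irreducible real module~$V$, we
apply this term to the constituents of~$V_\C$.

\begin{thm}[see \ref{MainCor}] \label{MainThm}
There is a $\theta$-stable $\Q$-form of~$\fg$, independent of~$G$, such
that every irreducible real Harish-Chandra module with $\Qi$-rational
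infinitesimal character has a $\Q$-form.

More generally, for each subfield $E$ of~$\R$, every irreducible real
Harish-Chandra module with $E(i)$-rational infinitesimal character has an
$E$-form.
\end{thm}

The first assertion covers all irreducible modules with integral
infinitesimal character, and all discrete series. Because
finite-dimensional representations are completely reducible, it contains
Thm.~\ref{WitteThm}. The second assertion applies to every irreducible
module, for a suitable~$E$.

One might hope to replace the hypothesis on the infinitesimal character
with the obvious necessary condition, which is invariance of the
isomorphism class under $\Aut(\C)$. This is impossible for every
$\theta$-stable $\Q$-form of $\mathfrak{sl}_2(\R)$ (see~\ref{SL2}), but we
can identify the remaining obstruction.

\begin{thm}[see \ref{CriterionCor}] \label{IntroCriterion}
Use the $\Q$-form of Thm.~\ref{MainThm}. An absolutely irreducible real
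Harish-Chandra module~$V$, with continuous parameter~$\nu$, has a
$\Q$-form if and only if $V_\C$ is $\Aut(\C)$-invariant and $|p(\nu)|^2$
is a sum of two rational squares. Here, $p$ is a polynomial over~$\Qi$,
defined in~\ref{TransDefn} as a matrix coefficient between two lowest
$K$-types.
\end{thm}

For compact~$\fg$, Thm.~\ref{WitteThm} is due to M.~S.~Raghunathan
\cite{Raghunathan}. Other proofs of the general case were given by
G.~Prasad and A.~Rapinchuk \cite{PR} and by D.~W.~Morris \cite{Morris},
who also classified the $\Q$-forms that have this property. The study of
rational structures on Harish-Chandra modules was begun by G.~Harder
\cite{Harder}, M.~Harris \cite{Harris}, and F.~Januszewski \cite{Jan}.
They constructed models of cohomological representations over number
fields, and Januszewski found optimal fields for a list of groups.
T.~Hayashi constructed models of standard modules \cite{HayashiFlag}, and
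developed the theory of the Brauer obstruction \cite{Hayashi}. The blocks
of $\SL_2(\R)$ with integral infinitesimal character are described
over~$\Q$ in~\cite{JanQuiver}. These works allow disconnected reductive
groups, which we do not treat. On the other hand, we know of no earlier
result of the type of Thm.~\ref{MainThm} that applies to all irreducible
modules of an arbitrary~$\fg$.

If a module has a self-conjugate $K$-type of multiplicity one, then its
obstruction is equal to the obstruction of that $K$-type
\cite[Prop.~5.8]{Jan}, \cite{Hayashi}. The difficulty is that a
self-conjugate module need not have such a $K$-type, because conjugation
may interchange its lowest $K$-types. We handle this by constructing a
conjugate-linear automorphism that is both rational and isometric on the
lowest $K$-types, so its square is~$\pm1$ (see~\S\ref{InducedSect}). The
use of rational representatives of Weyl group elements comes from
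Raghunathan's proof, and the $\Q$-form is the one constructed by A.~Borel
\cite{Borel}. We show that this form has suitable representatives for the
real Weyl group of every Cartan subalgebra, up to conjugacy
(see~\S\ref{ConstructSect}).

\section{More precise statement of the results}

\begin{notation} \label{CartanNot}
Let $\fh=\ft+\fa$ be a $\theta$-stable Cartan subalgebra, with
$\ft\subset\fk$ and $\fa\subset\fp$.
\begin{itemize}
\item For each root~$\alpha$, the coroot is $h_\alpha\in\fh_\C$, and the
root space is $\fg_\alpha\subset\fg_\C$. The root is \emph{real} if it
vanishes on~$\ft$, and \emph{imaginary} if it vanishes on~$\fa$.
\item $MA$ is the Langlands decomposition of the centralizer of~$\fa$
in~$G$, and $K_M=K\cap M$. A superscript~$0$ denotes an identity
component. Thus, $\ft$ is a Cartan subalgebra of both $\fm$
and~$\fk_M=\fk\cap\fm$.
\item For a real root~$\alpha$, we let $Z_\alpha$ be the element of
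$\fk\cap(\fg_\alpha+\fg_{-\alpha})$, unique up to sign, such that
$[Z_\alpha,[Z_\alpha,h_\alpha]]=-4h_\alpha$. Put
$m_\alpha=\exp(\pi Z_\alpha)$.
\item $D$ is the group generated by the center $Z(G)$ and all~$m_\alpha$.
\end{itemize}
\end{notation}

\begin{defn} \label{GoodDefn}
Let $\fg_\Q$ be a $\theta$-stable $\Q$-form of~$\fg$. Let $K^\flat$ be the
subgroup of~$K$ generated by $Z(G)$ and the elements $\exp(\pi Z/2)$,
where $Z\in\fk_\Q$ and all eigenvalues of $\ad Z$ on~$\fg_\C$ are
in~$i\Z$. A $\theta$-stable Cartan subalgebra~$\fh$ is \emph{good} if
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{Good-split} $\fh$ is defined over~$\Q$ and split over~$\Qi$,
\item \label{Good-real} $Z_\alpha\in\fk_\Q$, for every real
root~$\alpha$, and
\item \label{Good-Weyl}
$N_K(\fh)=\exp(\ft)\cdot\bigl(K^\flat\cap N_K(\fh)\bigr)$.
\end{enumerate}
We say that $\fg_\Q$ is \emph{good} if, for every choice of~$G$, each
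$\theta$-stable Cartan subalgebra is $K$-conjugate to a good one.
\end{defn}

\begin{prop}[see \S\ref{ConstructSect}] \label{GoodExists}
Every real semisimple Lie algebra has a good $\Q$-form.
\end{prop}

We write $\conj W$ for the complex conjugate of a complex module~$W$. So
$W\iso\conj W$ if and only if $W$ has a conjugate-linear automorphism.

\begin{prop}[see \S\ref{InducedSect}] \label{MainProp}
Suppose
\begin{itemize}
\item $\fg_\Q$ is good,
\item $E$ is a subfield of~$\R$, and $F=E(i)$, and
\item $W$ is an irreducible complex Harish-Chandra module with
$F$-rational infinitesimal character.
\end{itemize}
Then $W$ has an $F$-form~$W_F$. If $W\iso\conj W$, then $W$ has a
conjugate-linear automorphism~$J$, such that $JW_F=W_F$ and $J^2=\pm1$.
\end{prop}

\begin{cor} \label{MainCor}
If $\fg_\Q$ is good, and $E$ is a subfield of~$\R$, then every irreducible
real Harish-Chandra module~$V$ with $E(i)$-rational infinitesimal
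character has an $E$-form.
\end{cor}

\begin{proof}
The algebra $\End_\fg(V)$ is a finite-dimensional real division algebra.
If it contains~$\C$, then $V$ is the underlying real module of an
irreducible complex module~$W$, and $W_F$ is an $E$-form of~$V$.

Otherwise, $W=V_\C$ is irreducible. By Schur's Lemma, the conjugation that
fixes~$V$ is $zJ$, for some $z\in\C$. So $|z|^2J^2=1$, which implies
$J^2=1$ and $|z|=1$. The fixed space of~$J$ is therefore a scalar multiple
of~$V$, and the fixed space of~$J$ in~$W_F$ is an $E$-form of it.
\end{proof}

\section{Preliminaries}

The first lemma is well known (cf.\ \cite[Lem.~12.30]{KnappRep}).

\begin{lem} \label{DLemma}
The group $D$ is finite, centralizes $\fm+\fa$, and is normalized by
$N_K(\fh)$. The squares and commutators of the elements~$m_\alpha$ are
in~$Z(G)$. Furthermore, $Z_K(\fh)=D\exp(\ft)$.
\end{lem}

\begin{proof}
We have $\Ad m_\alpha=\exp(\pi i\ad h_\alpha)$, and $N_K(\fh)$ permutes the
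elements~$\pm Z_\alpha$. This gives all assertions but the last.

Let $\Lambda$ be the coroot lattice, and $\Lambda_r$ be the span of the
real coroots. Choose $X\in i\ft$ on which only the real roots vanish, and a
positive system whose roots are nonnegative on~$X$. If $w$ is the longest
element of the Weyl group of the real roots, then $w\theta$ preserves the
positive system and fixes~$X$, and $w$ acts trivially on
$\Lambda/\Lambda_r$. So $\theta$ permutes a basis of $\Lambda/\Lambda_r$,
namely, the simple coroots that are not real. Hence, every $y\in\Lambda$
with $\theta y=-y$ belongs to $(1-\theta)\Lambda+\Lambda_r$.

Given $x\in Z_K(\fh)$, choose a $\theta$-fixed element~$x_1$ of the simply
connected compact group with Lie algebra $\fk+i\fp$, such that
$\Ad x_1=\Ad x$. Then $x_1=\exp(Y)\exp(\pi iy)$, with $Y\in\ft$ and
$y\in\fa$. Because $x_1$ is $\theta$-fixed, we have $\exp(2\pi iy)=1$, so
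$y\in\Lambda$. For $z\in\Lambda$, we have
\[ \exp\bigl(\pi i(z-\theta z)\bigr)=\exp\bigl(\pi i(z+\theta z)\bigr)\in\exp(\ft). \]
Thus, the preceding paragraph shows $\Ad x\in\Ad\bigl(D\exp(\ft)\bigr)$.
\end{proof}

\begin{notation} \label{InducedNot}
Let $M^\#=Z_M(M^0)M^0$. By Lem.~\ref{DLemma}, this is $DM^0$. Every discrete
series representation of~$M$ is induced from a representation
$\sigma=\chi\otimes\delta$ of~$M^\#$, where $\chi$ is an irreducible
unitary representation of~$D$, and $\delta$ is a discrete series
representation of~$M^0$. Furthermore, $\sigma$ is unique up to conjugacy
by~$K_M$ \cite[\S3.5]{Wolf}. When we speak of forms of $\sigma$
or~$\delta$, we refer to the $K_M^0$-finite vectors.

For a parabolic subgroup $P=MAN$, and $\nu\in\fa_\C^*$, let
$I(P,\sigma,\nu)$ be the space of $K$-finite smooth functions~$f$ on~$G$,
with values in the space of~$\sigma$, such that
\[ f(yaug)=a^{\nu+\rho_P}\sigma(y)f(g)
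 \qquad(y\in M^\#,\ a\in A,\ u\in N). \]
The action~$\pi_\nu$ is by right translation. Restriction to~$K$ identifies
this space with a $K$-module $I=I(\sigma)$ that is independent of $P$
and~$\nu$. We give~$I$ the norm of $L^2(K)$, even when $\pi_\nu$ is not
unitary. The $\mu$-isotypic part of a module~$W$ is denoted~$W(\mu)$.
\end{notation}

A \emph{lowest $K$-type} of a module is a $K$-type that minimizes
$\|\xi+2\rho_K\|$, where $\xi$ is its highest weight. This norm is
unchanged by complex conjugation. We use D.~Vogan's form of the Langlands
classification \cite[Thms.~1.1 and~1.2]{Vogan}; see also \cite{SRV} for an
account in Harish-Chandra's class.

\begin{thm}[Langlands, Vogan] \label{VoganThm}
\
\begin{enumerate}
\item \label{Vogan-mult}
Each lowest $K$-type of $I(\sigma)$ has multiplicity one.
\item \label{Vogan-class}
Every irreducible complex Harish-Chandra module~$W$ occurs in some
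$I(P,\sigma,\nu)$, as a subquotient that contains a lowest $K$-type
of~$I(\sigma)$. The triple $(\fa,\sigma,\nu)$ is determined by~$W$, up to
conjugacy by~$K$, and $P$ may be any parabolic subgroup with Levi
factor~$MA$.
\item \label{Vogan-ds}
The discrete series representation~$\delta$ has a unique lowest
$K_M^0$-type. It has multiplicity one, and is not a lowest $K_M^0$-type of
any other irreducible $(\fm,K_M^0)$-module.
\end{enumerate}
\end{thm}

The infinitesimal character of $I(P,\sigma,\nu)$ has a parameter whose
restriction to~$\fa$ is~$\nu$.

From now until the end of \S\ref{InducedSect}, \emph{we assume $\fg_\Q$
and~$\fh$ are good.} The roots take values in~$\Q$ on~$\fa_\Q$, and in~$i\Q$
on~$\ft_\Q$. So $\fm$, $\fk_M$, and~$\fn$ are defined over~$\Q$, and $\rho_P$
is rational on~$\fa_\Q$.

\begin{defn}
A linear or conjugate-linear map between complex spaces with $\Qi$-forms is
\emph{rational} if it maps the first form into the second. It is
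\emph{rational up to phase} if its product with some scalar of absolute
value~$1$ is rational.
\end{defn}

\begin{lem} \label{KtypeLemma}
\
\begin{enumerate}
\item \label{Ktype-form}
Every irreducible representation of $K$ or~$K_M^0$ has a $\Qi$-form. For
each field $F\supset\Qi$, its $F$-forms are scalar multiples of each other.
\item \label{Ktype-phase}
Each element of~$K^\flat$ preserves~$\fg_\Q$, and its action on every
$K$-type is rational up to phase.
\item \label{Ktype-m}
Each $m_\alpha$ acts on every $K$-type as a scalar times a rational
operator whose square is~$1$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{Ktype-form}) The adjoint action of $\exp(\ft)$ on~$\fg$ has finite
kernel, so every character of this torus is a rational combination of
restrictions of roots. Its differential therefore takes values in~$i\Q$
on~$\ft_\Q$. Hence, $\fk_M$ splits over~$\Qi$, and the conclusion for~$K_M^0$
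follows from the theory of highest weights. For~$K$, use a good Cartan
subalgebra whose intersection with~$\fk$ is a Cartan subalgebra of~$\fk$.

(\ref{Ktype-phase},\,\ref{Ktype-m}) The group $Z(G)$ acts by scalars. Let
$Z$ be as in Defn.~\ref{GoodDefn}. On a $K$-type, the eigenvalues of~$Z$
differ by elements of~$i\Z$, and their sum is in~$\Qi$. So they lie in
$i(c+\Z)$, for some $c\in\Q$, and the eigenspaces are defined over~$\Qi$. On
each of them, $e^{-\pi ic/2}\exp(\pi Z/2)$ acts by a power of~$i$, and
$e^{-\pi ic}\exp(\pi Z)$ acts by~$\pm1$. The same argument, with $c=0$, shows
that $\Ad\exp(\pi Z/2)$ preserves~$\fg_\Qi$, and hence preserves
$\fg_\Q=\fg_\Qi\cap\fg$. For (\ref{Ktype-m}), take $Z=Z_\alpha$.
\end{proof}

For a subfield $L$ of~$\C$, a complex module~$W$ is
\emph{$\Aut(\C/L)$-invariant} if, for each $\gamma\in\Aut(\C/L)$, some
$\gamma$-semilinear bijection $s_\gamma\colon W\to W$ commutes with~$\fg_\Q$.
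This is certainly true if $W$ has an $L$-form. The following converse is
standard (cf.\ \cite{Jan,Hayashi}). It holds equally well for
$(\fm,K_M^0)$-modules.

\begin{lem} \label{Descent}
Let $W$ be an irreducible complex Harish-Chandra module that contains a
$K$-type~$\mu$ with multiplicity one. Let $F\supset\Qi$, and let $\mu_F$ be
an $F$-form of~$W(\mu)$.
\begin{enumerate}
\item \label{Descent-unique}
Every $F$-form of~$W$ is a scalar multiple of $U(\fg_F)\mu_F$.
\item \label{Descent-exists}
If $W$ is $\Aut(\C/F)$-invariant, then $U(\fg_F)\mu_F$ is an $F$-form.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{Descent-unique}) Because all $K$-types have $F$-forms, any
$F$-form~$W_F$ is the sum of its isotypic parts. After scaling, we have
$W_F(\mu)=\mu_F$. Then $U(\fg_F)\mu_F$ is contained in~$W_F$, and spans~$W$, so
it is equal to~$W_F$.

(\ref{Descent-exists}) Each $s_\gamma$ preserves $W(\mu)$. By Schur's Lemma,
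we may scale it to fix $\mu_F$ pointwise. Then it fixes $U(\fg_F)\mu_F$
pointwise. The fixed field of $\Aut(\C/F)$ is~$F$, so, by applying the
maps~$s_\gamma$ to a shortest linear relation, we see that $F$-independent
vectors of $U(\fg_F)\mu_F$ are $\C$-independent.
\end{proof}

\section{The discrete series of a Levi subgroup}

\begin{prop} \label{SigmaProp}
The $\fm$-module $\sigma=\chi\otimes\delta$ has a $\Qi$-form~$\sigma_\Qi$ with
the following properties.
\begin{enumerate}
\item \label{Sigma-m}
Each $\sigma(m_\alpha)$ is a scalar times a rational operator whose square
is~$1$.
\item \label{Sigma-phi}
Suppose $n\in N_K(\fa)$, and $\varphi$ is an antiunitary operator, such that
\begin{equation} \label{PhiEq}
\varphi\,\sigma(y)=\sigma(nyn^{-1})\,\varphi\qquad\text{for all $y\in M^\#$}.
\end{equation}
After replacing $(n,\varphi)$ with $\bigl(xn,\sigma(x)\varphi\bigr)$, for a
suitable $x\in K_M^0$, we have $n\in K^\flat$, and $\varphi$ is rational up to
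phase.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be a highest weight vector of the lowest $K_M^0$-type of~$\delta$,
and let $\xi$ be its weight.

\step{1}{The space $\delta_\Qi=U(\fm_\Qi)v$ is a $\Qi$-form of~$\delta$.}
By \ref{KtypeLemma}(\ref{Ktype-form}), the twist of~$\delta$ by any element of
$\Aut(\C/\Qi)$ is an irreducible module with the same $K_M^0$-types. So it is
isomorphic to~$\delta$, by \ref{VoganThm}(\ref{Vogan-ds}). Now apply
Lem.~\ref{Descent}.

\step{2}{Definition of $\sigma_\Qi$.}
Since $m_\alpha^2\in Z(G)$, we may write $\chi(m_\alpha)=c_\alpha B_\alpha$,
where $|c_\alpha|=1$ and $B_\alpha^2=1$. The commutator of $B_\alpha$
and~$B_\beta$ is a scalar, which must be~$\pm1$. Hence, the group~$\Gamma$
generated by~$i$ and the operators~$B_\alpha$ is a finite $2$-group in which
every square is~$\pm1$. Writing $S^1$ for the scalars of absolute value~$1$,
we have
\begin{equation} \label{GammaEq}
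\Gamma=\{\,B\in S^1\chi(D)\mid B^2=\pm1\,\}.
\end{equation}
Irreducible representations of $2$-groups are monomial, so $\chi$ has an
orthonormal basis in which all matrix entries of~$\Gamma$ belong to
$\{0,\pm1,\pm i\}$. Let $\chi_\Qi$ be the $\Qi$-span of this basis, and put
\[ \sigma_\Qi=\chi_\Qi\otimes\delta_\Qi=U(\fm_\Qi)(\chi_\Qi\otimes v). \]
Then (\ref{Sigma-m}) holds.

\step{3}{Every antiunitary operator~$\psi$ that normalizes $\chi(D)$ is
rational up to phase.}
Let $d=\dim\chi$, and $R=\Z[i,\frac12]$. The Schur orthogonality relations
give
\[ B=\frac{d}{|\Gamma|}\sum_{g\in\Gamma}\tr(Bg^{-1})\,g
\qquad\text{for all $B\in\Mat_d(\C)$}, \]
so the $R$-span of~$\Gamma$ is $\Mat_d(R)$. By (\ref{GammaEq}), $\psi$
normalizes~$\Gamma$. Thus, $\psi$ is the composition of coordinatewise
conjugation with a unitary matrix~$C$ that normalizes $\Mat_d(R)$. By
conjugating the matrix units, we see that $a\conj b\in R$, for all entries $a$
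and~$b$ of~$C$.

Because $R$ is a principal ideal domain, we may therefore write $C=cC_0$,
where the entries of~$C_0$ lie in~$R$ and generate the unit ideal. The products
$a_0\conj{b_0}$ of entries of~$C_0$ also generate the unit ideal, so
$|c|^2\in R$. Since $C$ is unitary, we have $|c|^{-2}\in R$, as well. So $|c|^2$
is a positive unit of $\Z[\frac12]$. This means $|c|=|1+i|^r$, for some
$r\in\Z$, which proves the assertion.

\step{4}{Proof of \textup{(\ref{Sigma-phi})}.}
The indicated replacements preserve (\ref{PhiEq}). By the conjugacy of Cartan
subalgebras of~$\fk_M$, we may assume $n\in N_K(\fh)$. The operator~$\varphi$
permutes the $K_M^0$-isotypic parts of~$\sigma$ and preserves the norms of their
types, so it preserves the lowest one. It takes vectors of weight~$\xi$ to
vectors of the extreme weight~$-n\xi$. After a replacement with
$x\in N_{K_M^0}(\ft)$, we have $-n\xi=\xi$, so $\varphi$ preserves
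$\chi\otimes v$. By \ref{GoodDefn}(\ref{Good-Weyl}), a further replacement with
$x\in\exp(\ft)$ achieves $n\in K^\flat$.

Since $n$ normalizes~$D$, Step~3 shows that the restriction of~$\varphi$ to
$\chi\otimes v$ is rational up to phase. Also, $\Ad n$ preserves~$\fm_\Q$. So
(\ref{PhiEq}) and the definition of~$\sigma_\Qi$ imply that $\varphi$ is rational
up to phase.
\end{proof}

\section{Reducing to the lowest $K$-types} \label{InducedSect}

Let $\cO$ be the $\Qi$-span of the matrix coefficients of all $K$-types, with
respect to bases of their $\Qi$-forms. This is a $\Qi$-form of the algebra of
$K$-finite functions on~$K$. It is closed under products, complex conjugation,
and differentiation by~$\fk_\Q$ on either side, and it contains the matrix
coefficients of $\Ad K$ on~$\fg_\Q$. Define
\[ I_\Qi=I\cap(\cO\otimes_\Qi\sigma_\Qi), \]
and let $I_F$ be its $F$-span, for any field $F\supset\Qi$.

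\begin{lem} \label{InducedForm}
The space $I_\Qi$ is a $\Qi$-form of the $\fk$-module~$I$. For $X\in\fg_\Q$, the
operator $\pi_\nu(X)$ is a polynomial in the coordinates of~$\nu$, with respect to
a basis of~$\fa_\Q$, and its coefficients are rational operators.
\end{lem}

\begin{proof}
The space $I(\mu)$ is spanned by the functions $k\mapsto S\mu(k)w$, where $w$ is in
the space of~$\mu$, and $S\in\Hom_{DK_M^0}(\mu,\sigma)$. So the first assertion
follows if this space of homomorphisms is spanned by rational maps. The
corresponding statement for $\Hom_{\fk_M}(\mu,\sigma)$ is clear. We may assume that
$Z(G)$ acts by the same character on $\mu$ and~$\sigma$. By
\ref{KtypeLemma}(\ref{Ktype-m}) and \ref{SigmaProp}(\ref{Sigma-m}), we have
$\mu(m_\alpha)=cB$ and $\sigma(m_\alpha)=c'B'$, where $B$ and~$B'$ are rational, with
square~$1$. Because $m_\alpha^2\in Z(G)$, we have $c=\pm c'$. So equivariance
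under~$m_\alpha$ is the rational condition $SB=\pm B'S$.

Choose a basis $\{Y_j\}$ of~$\fg_\Q$, each of whose elements is in either $\fk$ or
$\fm+\fa+\fn$, and write $(\Ad k)X=\sum_jc_j(k)Y_j$, with $c_j\in\cO$. Then
\[ \bigl(\pi_\nu(X)f\bigr)(k)
 =\sum_jc_j(k)\,\frac{d}{dt}\Big|_{t=0}f\bigl(\exp(tY_j)k\bigr). \]
For $Y_j\in\fk$, the derivative is a left derivative of~$f|_K$. In the other case, it
is obtained by applying $\bigl(\sigma\otimes(\nu+\rho_P)\bigr)(Y_j)$ to~$f(k)$. The
second assertion follows.
\end{proof}

\begin{notation} \label{WNot}
Let $W$ be an irreducible complex Harish-Chandra module. Realize~$W$ in
$I(P,\sigma,\nu)$, as in \ref{VoganThm}(\ref{Vogan-class}), with $\fh$~good, and with
$P$ chosen so that $\langle\re\nu,\alpha\rangle\ge0$, for every weight~$\alpha$
of~$\fa$ on~$\fn$. Let $\mu$ be a lowest $K$-type of~$I$ that occurs in~$W$, and let
$I^\mu$ be the submodule generated by~$I(\mu)$. Because $\mu$ has multiplicity one,
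$I^\mu$ has a unique maximal proper submodule, namely,
\[ I^\mu_-=\{\,f\in I^\mu\mid
 \text{$\pi_\nu(u)f$ has no $\mu$-component, for all $u\in U(\fg_\Q)$}\,\}, \]
and $W=I^\mu/I^\mu_-$. For each lowest $K$-type~$\mu'$ of~$W$, this identifies
$W(\mu')$ with~$I(\mu')$.
\end{notation}

If $W\iso\conj W$, then $\conj\mu$ is also a lowest $K$-type of~$W$. The next result
is the key point. It makes no assumption on~$\nu$.

\begin{prop} \label{JProp}
If $W\iso\conj W$, then $W$ has a conjugate-linear automorphism~$J$, such that
\[ J\bigl(I_\Qi(\mu)\bigr)=I_\Qi(\conj\mu)\qquad\text{and}\qquad J^2=\pm1. \]
\end{prop}

\begin{proof}
The module $\conj W$ is a subquotient of $I(P,\conj\sigma,\conj\nu)$ that contains a
lowest $K$-type. So the uniqueness in \ref{VoganThm}(\ref{Vogan-class}) provides
$n\in N_K(\fa)$, with $n\conj\nu=\nu$, and an antiunitary operator~$\varphi$ that
satisfies~(\ref{PhiEq}). By Prop.~\ref{SigmaProp}, we may assume $n\in K^\flat$ and
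$\varphi$ is rational. Put $P'=nPn^{-1}$.

\step{1}{There is a conjugate-linear isometric isomorphism
\[ J_0\colon I(P,\sigma,\nu)\to I(P',\sigma,\nu) \]
whose restriction to $I(\mu)$ is rational up to phase.}
Define $(J_0f)(g)=\varphi\bigl(f(n^{-1}g)\bigr)$. This commutes with right translations
and preserves the norm of $L^2(K)$. It maps onto $I(P',\sigma,\nu)$, because of
(\ref{PhiEq}) and the equation $n\conj\nu=\nu$. If $f(k)=S\mu(k)w$, with $S$ and~$w$
rational, then
\[ (J_0f)(k)=\varphi\,S\,\mu(n)^{-1}\mu(k)w. \]
The conjugate-linear map $\varphi\,S\,\mu(n)^{-1}$ is rational up to a phase that does
not depend on $S$ or~$w$, by \ref{KtypeLemma}(\ref{Ktype-phase}). Since $\cO$ is closed
under conjugation, the assertion follows.

\step{2}{There is a linear isometric isomorphism
\[ T\colon I(P',\sigma,\nu)\to I(P,\sigma,\nu). \]}
Let $Q=LU$ be the parabolic subgroup defined by $\re\nu$. (The weights of~$\fa$ in~$L$
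are orthogonal to $\re\nu$, and those in~$U$ have positive inner product with it.) We
have $P\subset Q$, by the choice of~$P$. Since $n$ fixes $\re\nu$, we also have
$P'\subset Q$.

Induce $\sigma$ to~$M$, and tensor with the unitary character $e^{i\im\nu}$ of~$A$. The
unitary representations of~$L$ obtained from this by induction via $P\cap L$ and via
$P'\cap L$ have the same character \cite[\S4.3]{Wolf}, so they are unitarily
equivalent. Tensor a unitary equivalence with the character $e^{\re\nu}$ of~$L$, and
induce from~$Q$ to~$G$. By induction in stages, this gives an isomorphism~$T$. It is
isometric, because the norm on each side is the integral over~$K$ of the unitary norm
of the inducing representation of~$L$, in the sense of~$L^2$.

\step{3}{Completion of the proof.}
The composition $J=TJ_0$ is a conjugate-linear isometric automorphism of
$I(P,\sigma,\nu)$. As an operator on~$I$, the map~$T$ is unitary and commutes with~$K$,
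so it acts on the irreducible $K$-module $I(\conj\mu)$ by a scalar of absolute
value~$1$. Therefore, after multiplying~$J$ by such a scalar, we have
$J\bigl(I_\Qi(\mu)\bigr)=I_\Qi(\conj\mu)$.

Both $\mu$ and~$\conj\mu$ occur in~$W$, and have multiplicity one in~$I$. Hence, each
of $I^\mu$ and~$I^{\conj\mu}$ contains the other. So $J$ preserves~$I^\mu$, and also its
unique maximal proper submodule; it therefore acts on~$W$. By Schur's Lemma, $J^2$ acts
on~$W$ by a scalar. This scalar is real, because it commutes with~$J$. It has absolute
value~$1$, because $J^2$ is an isometry of $I(\mu)=W(\mu)$.
\end{proof}

\begin{proof}[\bf Proof of Prop.~\ref{MainProp}]
Use Notation~\ref{WNot}. Since $\fa_\Q$ is contained in the $\Qi$-span of the coroots,
the hypothesis implies $\nu(\fa_\Q)\subset F$. By Lem.~\ref{InducedForm}, the space
$I_F$ is $\fg_\Q$-invariant. It is then clear from their definitions that $I^\mu$
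and~$I^\mu_-$ are defined over~$F$. So the image $W_F$ of $I^\mu\cap I_F$ is an $F$-form
of~$W$, and $W_F=U(\fg_F)I_F(\mu)$.

If $W\iso\conj W$, then $W_F$ contains $I_F(\conj\mu)$. Since $F$ is closed under complex
conjugation, the map~$J$ of Prop.~\ref{JProp} satisfies
\[ JW_F=U(\fg_F)I_F(\conj\mu)\subset W_F. \]
Equality holds, because $J^2=\pm1$.
\end{proof}

\section{Construction of the $\Q$-form} \label{ConstructSect}

Let $\tau$ be the conjugation of~$\fg_\C$ that fixes the compact form $\fu=\fk+i\fp$. It
commutes with the $\C$-linear extension of~$\theta$, and $\theta\tau$ is the conjugation
that fixes~$\fg$.

\begin{defn}
Let $\{h_\alpha,x_\alpha\}$ be a Chevalley system for a $\theta$-stable Cartan
subalgebra, with the sign convention of \cite[Lem.~6.4]{Witte}. That is,
$[x_\alpha,x_{-\alpha}]=-h_\alpha$, and the structure constants satisfy
$N_{\alpha,\beta}=N_{-\alpha,-\beta}$. We call the system \emph{adapted} if
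\[ \tau x_\alpha=x_{-\alpha}\qquad\text{and}\qquad\theta x_\alpha=\pm x_{\theta\alpha},
\qquad\text{for every root~$\alpha$}. \]
\end{defn}

Borel \cite[\S3.2 and Lem.~3.5]{Borel} showed that a maximally compact $\theta$-stable
Cartan subalgebra has an adapted Chevalley system. Fix one, let $\fg_\Qi$ be its
$\Qi$-span, and put $\fg_\Q=\fg_\Qi\cap\fg$. Since $\fg_\Qi$ is invariant under $\theta$
and~$\tau$, this is a $\theta$-stable $\Q$-form of~$\fg$.

\begin{proof}[\bf Proof of Prop.~\ref{GoodExists}]
We show that this $\Q$-form is good. Call a $\theta$-stable Cartan subalgebra
\emph{adapted} if it has an adapted Chevalley system whose $\Qi$-span is~$\fg_\Qi$. For
such a system, let
\[ y_\alpha=x_\alpha+x_{-\alpha}\qquad\text{and}\qquad y'_\alpha=i(x_\alpha-x_{-\alpha}). \]
These elements lie in $\fu\cap\fg_\Qi$, and the eigenvalues of $\ad y_\alpha$ and
$\ad y'_\alpha$ are in~$i\Z$. Let $\iota_\alpha\colon\SL_2(\C)\to\Aut(\fg_\C)$ be the
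homomorphism whose differential sends the quaternion units
\[ \qi=\begin{bmatrix}i&0\\0&-i\end{bmatrix},\qquad
 \qj=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
 \qk=\begin{bmatrix}0&i\\i&0\end{bmatrix} \]
to $ih_\alpha$, $y_\alpha$, and~$y'_\alpha$. It is defined over~$\Qi$, and
$\iota_\alpha\bigl(\SU(2)\bigr)$ commutes with~$\tau$. The automorphism $\iota_\alpha(\qj)$
permutes the root vectors of the Chevalley system, up to sign \cite[Lem.~19]{Steinberg}.

\step{1}{If $\fh$ is adapted, and $\beta$ is a noncompact imaginary root, then the Cayley
transform $\fh'=(\fh\cap\ker\beta)+\R iy_\beta$ is adapted.}
The usual Cayley transformation involves~$\sqrt2$, so we use the unit quaternion
\[ \omega=\tfrac12(1+\qi+\qj+\qk)\in\SU(2)\cap\SL_2\bigl(\Qi\bigr) \]
instead. Conjugation by~$\omega$ permutes $\qi,\qj,\qk$ cyclically. So $c=\iota_\beta(\omega)$
maps $\fh_\C$ to~$\fh'_\C$, preserves~$\fg_\Qi$, and commutes with~$\tau$. Since
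$\theta x_{\pm\beta}=-x_{\pm\beta}$, we have
$\theta\,\iota_\beta(q)\,\theta^{-1}=\iota_\beta(\qi q\qi^{-1})$. Therefore
\[ c^{-1}\theta c=\iota_\beta(\omega^{-1}\qi\,\omega\,\qi^{-1})\,\theta
 =\iota_\beta(\qk\,\qi^{-1})\,\theta=\iota_\beta(\qj)^{-1}\theta. \]
This automorphism permutes the vectors~$x_\alpha$, up to sign. Hence, $c$ carries the given
system to an adapted Chevalley system for~$\fh'$.

\medskip

Up to conjugacy by~$K$, every $\theta$-stable Cartan subalgebra is obtained from the maximally
compact one by a sequence of Cayley transforms \cite[\S VI.7]{KnappBeyond}. So it suffices to
show that every adapted~$\fh$ is good. Condition \ref{GoodDefn}(\ref{Good-split}) is clear. For
a real root~$\alpha$, one of $y_\alpha$ and~$y'_\alpha$ is fixed by~$\theta$, and is therefore
$\pm Z_\alpha$. This proves \ref{GoodDefn}(\ref{Good-real}), and shows $D\subset K^\flat$. It
remains to prove \ref{GoodDefn}(\ref{Good-Weyl}). Put
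\[ N^\flat(\fh)=K^\flat\cap N_K(\fh). \]

\step{2}{The group $N^\flat(\fh)$ contains representatives of
\begin{itemize}
\item the reflection~$s_\alpha$, if $\alpha$ is real or compact imaginary, and
\item the product $s_\alpha s_{\theta\alpha}$, if $\alpha$ and~$\theta\alpha$ are strongly
orthogonal.
\end{itemize}}
\noindent Use $\exp(\pi Z/2)$, where $Z$ is $Z_\alpha$, $y_\alpha$, or $y_\alpha+\theta y_\alpha$,
respectively. In the last case, the summands $y_\alpha$ and $\theta y_\alpha=\pm y_{\theta\alpha}$
commute, so the eigenvalues of $\ad Z$ are still in~$i\Z$.

\step{3}{We have $K_M=K_M^0\cdot\bigl(N^\flat(\fh)\cap K_M\bigr)$.}
We use downward induction on $\dim\fa$. Suppose first that all imaginary roots are compact. Any
element of~$K_M$ can be multiplied by an element of~$K_M^0$, so that it normalizes~$\ft$ and
preserves a positive system of imaginary roots. It then acts on~$\fh_\C$ as an element of the
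Weyl group that fixes~$\fa$ pointwise, so this element is in the Weyl group of the imaginary roots.
Hence, it is trivial. Now Lem.~\ref{DLemma} gives $K_M=K_M^0D$, as desired.

Otherwise, let $\beta$ and~$\fh'$ be as in Step~1, and let $M'\subset M$ be the group associated
to~$\fh'$. The centralizer in~$K$ of a maximal abelian subspace of~$\fp$ that contains~$\fa'$ meets
every component of~$K_M$ \cite[Props.~7.33 and~7.82]{KnappBeyond}. So $K_M=K_M^0K_{M'}$. By
induction, it is now enough to show that each $x\in K_{M'}\cap N_K(\fh')$ normalizes~$\fh$. Such an
element fixes the real root $\beta'=\beta\circ c^{-1}$. So it normalizes
$\fh'\cap\ker\beta'=\fh\cap\ker\beta$, and also normalizes $\R Z_{\beta'}=\R ih_\beta$. The sum of
these two spaces is~$\fh$.

\step{4}{Proof of \textup{\ref{GoodDefn}(\ref{Good-Weyl})}.}
Let $x\in N_K(\fh)$. It acts on~$\fh_\C$ by an element~$w$ of the Weyl group that commutes
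with~$\theta$. Let $\cW_r$ and~$\cW_i$ be the Weyl groups of the real roots and the imaginary roots.
We recall from \cite[Prop.~3.12]{VoganIC4} that $w\in\cW_c\cW_r\cW_i$, where $\cW_c$ is generated by
products $s_\alpha s_{\theta\alpha}$ of the kind in Step~2.

(Here is the argument. After multiplying by an element of $\cW_r\cW_i$, we may assume that $w$ fixes
the half-sums of the positive real roots and of the positive imaginary roots. Then $w$ is in the Weyl
group of the system~$\Psi$ of roots orthogonal to both half-sums. This system has no real or imaginary
roots. So it has a $\theta$-stable base, and each $\alpha\in\Psi$ is strongly orthogonal
to~$\theta\alpha$. The centralizer of~$\theta$ in its Weyl group is therefore generated by the elements
$s_\alpha s_{\theta\alpha}$ \cite[Thm.~32]{Steinberg}.)

By Step~2, we may multiply~$x$ by an element of $N^\flat(\fh)$, and assume $w\in\cW_i$. Then $x\in K_M$.
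By Step~3, we may further assume $x\in K_M^0$. The Weyl group of~$K_M^0$ is generated by reflections in
compact imaginary roots, so Step~2 allows us to assume that $x$ centralizes~$\ft$. Since $K_M^0$ is
compact and connected, we then have $x\in\exp(\ft)$.
\end{proof}

\section{Which modules have $\Q$-forms?}

We now drop the restriction on the infinitesimal character. Assume $\fg_\Q$ is good, and use
Notation~\ref{WNot}.

\begin{defn} \label{TransDefn}
Suppose $W\iso\conj W$. For $u\in U(\fg_\Qi)$, restrict $\pi_\nu(u)$ to~$I(\mu)$, and project the result
to~$I(\conj\mu)$. Take the matrix of this map, with respect to bases of $I_\Qi(\mu)$
and~$I_\Qi(\conj\mu)$. By Lem.~\ref{InducedForm}, each entry is a polynomial in~$\nu$, with
coefficients in~$\Qi$. We let $p$ be any such polynomial that does not vanish at the parameter~$\nu$
of~$W$. One exists, because $I(\conj\mu)\subset I^\mu$. If $\mu\iso\conj\mu$, then we may take $p=1$.
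\end{defn}

In the next theorem, $(a,b)_E$ denotes the usual quaternion algebra over~$E$. The sign~$\varepsilon$ is
the real-quaternionic indicator of~$W$.

\begin{thm} \label{Criterion}
Let $E$ be a subfield of~$\R$, let $F=E(i)$, and let $W$ be an irreducible complex Harish-Chandra module.
\begin{enumerate}
\item \label{Crit-F}
$W$ has an $F$-form if and only if it is $\Aut(\C/F)$-invariant.
\item \label{Crit-E}
Suppose $W$ has an $F$-form~$W_F$, and $W\iso\conj W$. Put $\varepsilon=1$ if $W$ has a real form, and
$\varepsilon=-1$ if not. Then $|p(\nu)|^2\in E$, and the algebra of $E$-linear $\fg_\Q$-endomorphisms
of~$W_F$ is
\[ \bigl(-1,\ \varepsilon\,|p(\nu)|^2\bigr)_E. \]
The module $W$ has an $E$-form if and only if $\varepsilon\,|p(\nu)|^2$ is a sum of two squares in~$E$.
\end{enumerate}
\end{thm}

\begin{proof}
(\ref{Crit-F}) Apply Lem.~\ref{Descent} to a lowest $K$-type.

(\ref{Crit-E}) Let $J$ be as in Prop.~\ref{JProp}. Every conjugate-linear automorphism of~$W$ is of the
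form~$zJ$, and its square is $|z|^2J^2$. So $J^2=\varepsilon$.

Scale $W_F$ so that $W_F(\mu)=I_F(\mu)$. Then $W_F(\conj\mu)$ is a scalar multiple of $I_F(\conj\mu)$, by
\ref{KtypeLemma}(\ref{Ktype-form}). It contains the $\conj\mu$-component of $\pi_\nu(u)f$, for every
$u\in U(\fg_\Qi)$ and $f\in I_F(\mu)$. One of these vectors has the nonzero coordinate~$p(\nu)$, so
\[ W_F(\conj\mu)=p(\nu)\,I_F(\conj\mu). \]
Hence, $J'=p(\nu)J$ maps $W_F(\mu)$ into~$W_F$. Since $W_F=U(\fg_F)W_F(\mu)$, it follows that $J'$
preserves~$W_F$. Its square is $\varepsilon|p(\nu)|^2$, so this number is in $F\cap\R=E$.

Every $E$-linear endomorphism of the module~$W_F$ is the sum of an $F$-linear one and a conjugate-linear
one. So Schur's Lemma shows that the endomorphism algebra is $F+FJ'$, which is the stated quaternion
algebra. By \ref{Descent}(\ref{Descent-unique}), the $F$-span of any $E$-form of~$W$ is a scalar multiple
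of~$W_F$. Thus, an $E$-form exists if and only if $(zJ')^2=1$, for some $z\in F$. This means that
$\varepsilon|p(\nu)|^2$ is a norm from~$F$.
\end{proof}

\begin{cor} \label{CriterionCor}
Let $V$ be an irreducible real Harish-Chandra module, let $W$ be a constituent of~$V_\C$, and let $E$ be a
subfield of~$\R$.
\begin{enumerate}
\item If $\End_\fg(V)=\R$, then $V$ has an $E$-form if and only if $W$ is $\Aut(\C/E)$-invariant and
$|p(\nu)|^2$ is a sum of two squares in~$E$.
\item If $\End_\fg(V)$ is the quaternion algebra, then $V$ has an $E$-form if and only if $W$ is
$\Aut(\C/E)$-invariant.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases, $V_\C$ is $W$-isotypic, so the invariance of~$W$ is necessary. Assuming this invariance, $W$
has an $F$-form, by \ref{Criterion}(\ref{Crit-F}). In the first case, apply \ref{Criterion}(\ref{Crit-E}),
and recall that all real forms of~$W$ are isomorphic. In the second case, $W_F$ is an $E$-form of~$V$.
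\end{proof}

\begin{rem}
If $\End_\fg(V)=\C$, then $\Aut(\C/F)$-invariance of~$W$ is sufficient for $V$ to have an $E$-form. We do not
give a necessary and sufficient condition in this case, because an $E$-form of~$V$ may also come from a form
of~$W$ over a different imaginary quadratic extension of~$E$.
\end{rem}

Finally, we show that no other choice of a $\theta$-stable $\Q$-form can remove the obstruction in
Thm.~\ref{IntroCriterion}.

\begin{prop} \label{SL2}
Let $\fg_\Q$ be any $\theta$-stable $\Q$-form of $\mathfrak{sl}_2(\R)$. There is an absolutely irreducible
real Harish-Chandra module~$V$ for $\SL_2(\R)$, such that
\begin{enumerate}
\item the Casimir element acts by a rational number,
\item $V_\C$ is $\Aut(\C)$-invariant, and
\item $V$ has no $\Q$-form.
\end{enumerate}
\end{prop}

\begin{proof}
The torus $\fk_\Q$ splits over an imaginary quadratic field~$L$. Choose an $\mathfrak{sl}_2$-triple $e,h,f$
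in~$\fg_L$, with $h\in\fk_L$. Then $\conj h=-h$ and $\conj e=bf$, for some $b\in L^\times$. By conjugating the
relation $[e,f]=h$, we see that $b\in\Q$. Choose a prime~$\ell$ that is inert in~$L$, and divides neither the
numerator nor the denominator of~$b$. Then $b\ell$ is not a norm from~$L$.

Let $W$ be the odd principal series with parameter $\nu=\sqrt\ell$. It has a basis $\{v_m\}$, indexed by the
odd integers, such that
\[ hv_m=mv_m,\qquad ev_m=\tfrac12(\nu+m+1)v_{m+2},\qquad fv_m=\tfrac12(\nu-m+1)v_{m-2}. \]
It is irreducible. It is induced from a real-valued character, so it has a real form~$V$. The Casimir element
$h^2+2h+4fe$ acts by $\ell-1$. This number and the weights determine~$W$ among irreducible modules, so $W$ is
$\Aut(\C)$-invariant.

Suppose $V_\Q$ is a $\Q$-form. Let $J$ be the conjugation of~$W$ that fixes~$V$, and let $v\in L V_\Q$ be a
nonzero vector of weight~$-1$. Then $Jv$ has weight~$1$, so $Jv=z\,ev$, for some $z\in L$. Hence
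\[ v=J^2v=\conj z\,\conj e\,Jv=z\conj z\,b\,fev=\tfrac14z\conj z\,b\ell\,v. \]
So $b\ell$ is a norm from~$L$. This is a contradiction.
\end{proof}

\end{document}
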